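\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Distances in ordered increasing $k$-trees: exact structure and limit laws for all nodes and all $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panholzer and Seitz proved that, for fixed $k$, the root-to-node distance in a random ordered increasing $k$-tree is asymptotically normal. We show that this distance is exactly a sum of independent Bernoulli variables, and that for even $k$ so is the distance between any two nodes. For arbitrary $k$ and arbitrary nodes $i<j$ we obtain the exact distribution, the mean and variance up to an absolute constant, a local limit theorem, and the true order of the error in the normal approximation. The central limit theorem holds if and only if $k\log^3(k+1)=o(\log j)$, and we determine the limit laws in all remaining regions. We also show, uniformly in $k$, that the distance profile of a single random $k$-tree is concentrated, which gives the asymptotics of its width.
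\end{abstract}

\maketitle

\section{Introduction}

Short distances between nodes are among the features that a model of a real-world network is expected to reproduce \cite{WS}, and preferential attachment \cite{BA} is a standard way of growing such models. Panholzer and Seitz \cite{PS} combined preferential attachment with the clique structure of $k$-trees. In their \emph{ordered increasing $k$-trees} each new node is joined to all nodes of an existing $k$-clique, and a clique becomes more attractive each time it is chosen. Their theorem on distances \cite[Theorem~7]{PS} concerns the distance $D_n$ between a root node and the $n$-th inserted node. It states that, for fixed $k$,
\[
\EE(D_n)=\frac{\log n}{(k+1)H_k}+\OO_k(1),\qquad
\VV(D_n)=\frac{H_k^{(2)}\log n}{(k+1)H_k^3}+\OO_k(1),
\]
and that $D_n$ is asymptotically normal with rate $\OO_k(1/\sqrt{\log n})$. Here $H_k^{(a)}=\sum_{r=1}^k r^{-a}$ and $H_k=H_k^{(1)}$.

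Distances have been studied in several neighbouring models. For $k$-trees grown by uniform attachment, with $k$ fixed, \cite{DHBS,DHS} give the expected profile, including a local Gaussian approximation and a lower bound for the expected width. For Apollonian networks of fixed dimension, \cite{KKV} proves a central limit theorem for the distance between random nodes, following work on the planar case in \cite{AM}. The first-order asymptotics of the height is found in \cite{CFU}, for a model that differs from the present one only in its initial condition and for $k=o(\log^{1/3}n)$. The case $k=1$, that of plane-oriented recursive trees, is well understood. For decompositions of depths and of distances between specified nodes into indicators see \cite{DS,KuP}, and for the width see \cite{DH}.

In this work we treat the distance between any two nodes $i<j$, for every $k$, with constants that depend on none of $i,j,k$. We give its exact distribution and show that the root-to-node distance is a sum of independent Bernoulli variables. The same holds for all pairs of nodes when $k$ is even. For odd $k\ge3$ and $i\ge2$ we prove this only conditionally on one further random variable, which suffices for all our limit theorems. The Kolmogorov distance from the normal law turns out to be of exact order
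\[
\min\Big\{1,\ \sqrt{k\log^3(k+1)/\log j}\Big\}.
\]
When this does not tend to zero, a rounded Gaussian law or a two-point law appears. Finally, we pass from the law of one distance to the histogram of distances in one realization of the network.

Our starting point is a coding of distances by a coupon collector process. Codings of this kind are used in \cite{AM,KKV}, and the corresponding linear recurrences occur in \cite{PS,DHBS,CFU}. The Bernoulli decompositions come from total positivity. Its use for renewal counts goes back to \cite{KP}, and a related result on integer parts of Bernoulli sums is in \cite{GLP}. For pairs of nodes the relevant polynomial need not have real zeros. We locate its zeros relative to a vertical line and use a reflection symmetry in that line. The role of parity here parallels that for generalized Hurwitz matrices in \cite{HKK}.

\section{Ordered increasing $k$-trees}\label{sec2}

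Throughout we write
\[
K=k+1,\qquad S_n=1+Kn,\qquad p_0=1,\qquad p_n=\frac K{S_n}=\frac1{n+1/K}\quad(n\ge1).
\]
The process starts from the root-clique $\{0_1,\dots,0_k\}$. Node $n\ge1$ is joined to all nodes of a $k$-clique $F$, which is chosen with probability $(1+d^+(F))/S_{n-1}$. Here $d^+(F)$ is the number of nodes attached to $F$ so far. Since the neighbours of a new node form a clique, an insertion never changes the distances between older nodes.

We use an equivalent description by independent choices. Give $0_\chi$ the colour $\chi$, and let $Q_0$ consist of the root-clique and an auxiliary element of colour $0$ that is not part of the graph. The \emph{slots} are the pair $(0,0)$ and the pairs $(l,\chi)$ with $l\ge1$ and $0\le\chi\le k$. We say that $(l,\chi)$ is \emph{owned} by $l$. It represents the $k$-clique obtained from $Q_l$ by deleting the element of colour $\chi$.

Independently for each $n$, node $n$ chooses a slot $(l,\chi)$ uniformly among the $S_{n-1}$ slots with $l<n$. It is attached to the clique represented by this slot and receives the colour $\chi$. The clique together with $n$ is $Q_n$. A $k$-clique is represented by one slot when it is created and gains one slot with each node attached to it. Hence this is the process defined above.

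Joining each $n$ to the owner of its slot gives a tree $\RR$ on $\{0,1,2,\dots\}$, rooted at $0$. The words \emph{ancestor} and \emph{subtree} refer to $\RR$, and a node counts as its own ancestor. We call $\chi$ the \emph{letter} of the edge from $n$ to the owner. Given $\RR$, the edges at $0$ have letter $0$, and all other letters are independent and uniform.

The sets $Q_l$ form a tree decomposition: each edge of the $k$-tree lies in some $Q_l$, and the labels $l$ for which $Q_l$ contains a given node are connected in $\RR$. To an edge $\{l,l'\}$ of $\RR$ we associate the $k$-clique $Q_l\cap Q_{l'}$. It meets every path of the $k$-tree that leads from one side of this edge to the other.

\section{Parameters studied and results}

\subsection{Parameters studied}
For $1\le i<j$ let $\Delta_{i,j}$ be the graph distance between nodes $i$ and $j$. Let $\Delta_{0,j}=D_j$ be the distance between $0_1$ and $j$. We denote by $\tau$ the last common ancestor of $i$ and $j$ in $\RR$. Put
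\begin{equation}\label{par}
\lambda=\log j+\log\max(i,1),\qquad \mu=\frac{\lambda}{KH_k},\qquad
\sigma^2=\frac{H_k^{(2)}\lambda}{KH_k^3}.
\end{equation}
Note that $\sigma^2\le\mu\le\lambda$.

We also study two \emph{profiles} of the $k$-tree of size $n$. In the first, $P_n(m)$ is the proportion of the nodes $1,\dots,n$ at distance $m$ from $0_1$, and $n\max_mP_n(m)$ is the \emph{width}. In the second, $P_n(m)$ is the proportion of the pairs $1\le i<j\le n$ with $\Delta_{i,j}=m$. In these two cases $\mu$ and $\sigma$ are defined by \eqref{par} with $\lambda=\log n$ and $\lambda=2\log n$, respectively.

A \emph{Bernoulli sum} is a random variable distributed as a finite sum of independent Bernoulli variables, the parameters $0$ and $1$ being allowed. Equivalently, its probability generating function is a polynomial with only real zeros. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $[z^{-1}]$ for the coefficient of $z^{-1}$ in the Laurent expansion at infinity. From now on, \emph{the constants $c,C>0$ and all implied constants are absolute}.

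\subsection{Results}

\subsubsection*{Exact distribution}
Define polynomials by
\begin{equation}\label{hrec}
h_0(z)=2z-k,\qquad h_{n+1}(z)=\Big(1+\frac{2z}{S_n}\Big)h_n(z)+(k-1)z(z-K),
\end{equation}
and
\[
f_{0,j}(z)=\prod_{l=1}^{j-1}\frac{S_{l-1}+z}{S_l},\qquad
f_{i,j}(z)=\frac{h_{i-1}(z)}{S_{i-1}S_i}\prod_{l=i+1}^{j-1}\frac{S_{l-1}+z}{S_l}\quad(i\ge1).
\]

\begin{theorem}\label{the1}
For all $k\ge1$, $0\le i<j$ and $m\ge0$,
\begin{equation}\label{exact}
\PP\{\Delta_{i,j}>m\}=[z^{-1}]\,\frac{f_{i,j}(z)}{(z-k)(z-K)}\binom{z-1}{k}^{1-m}.
\end{equation}
Conditionally on $\tau$, the distance $\Delta_{i,j}$ is a Bernoulli sum. It is a Bernoulli sum without conditioning if $i\le1$, if $k$ is even, or if $k=1$. In particular, $D_n$ is a Bernoulli sum for all $k$ and $n$.
\end{theorem}

\subsubsection*{Gaussian approximation}

\begin{theorem}\label{the2}
For all $k\ge1$ and $0\le i<j$ with $j\ge2$ we have
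\[
\EE(\Delta_{i,j})=\mu+\OO(1),\qquad \VV(\Delta_{i,j})=\sigma^2+\OO(1),
\]
\begin{equation}\label{BE}
\frac c{1+\sigma}\le\sup_{x\in\mathbb R}\Big|\PP\Big\{\frac{\Delta_{i,j}-\mu}{\sigma}\le x\Big\}-\Phi(x)\Big|\le\frac C{1+\sigma},
\end{equation}
\begin{equation}\label{LLT}
\sup_{m\in\mathbb Z}\Big|\PP\{\Delta_{i,j}=m\}-\frac1\sigma\varphi\Big(\frac{m-\mu}\sigma\Big)\Big|\le\frac C{\sigma^2}.
\end{equation}
The bounds \eqref{BE} also hold when $\Delta_{i,j}$ is normalized by its exact mean and standard deviation.
\end{theorem}

For $i=0$ and fixed $k$ this contains \cite[Theorem~7]{PS} and shows that the rate given there is optimal.

\begin{coroll}\label{cor1}
Let $n\ge2$. Theorem~\ref{the2} also holds for the distance from $0_1$ to a uniformly chosen node of $\{1,\dots,n\}$, with $\lambda=\log n$. It holds for the distance between a uniformly chosen pair of these nodes with $\lambda=2\log n$.
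\end{coroll}

\subsubsection*{Limit laws for growing $k$}
Let $\xi_0,\xi_1,\dots$ be independent. The variable $\xi_0$ is $\Exp(1)$-distributed with probability $p_i$ and is $0$ otherwise. Each of $\xi_1,\xi_2,\dots$ is the maximum of $k$ independent $\Exp(1)$ variables. Put
\[
\Delta^*=1+\min\{m\ge0:\ \xi_0+\dots+\xi_m>\lambda/K\}.
\]

\begin{theorem}\label{the3}
For all $k\ge1$ and $0\le i<j$ with $j\ge2$,
\begin{equation}\label{ren}
\dtv(\Delta_{i,j},\Delta^*)\le\frac C{\sqrt{\log j}},\qquad
\sup_{m\in\mathbb Z}\Big|\PP\{\Delta_{i,j}\le m+1\}-\Phi\Big(\frac{m-\mu}{\sigma}\Big)\Big|\le\frac C{\sqrt\mu}.
\end{equation}
Let $j\to\infty$, with $i=i(j)<j$ and $k=k(j)$ arbitrary, and let $N$ be standard normal. Every such sequence has a subsequence covered by one of the following cases.
\begin{itemize}
\item The Gaussian region: $k\log^3(k+1)=o(\log j)$, that is, $\sigma\to\infty$. Then $(\Delta_{i,j}-\mu)/\sigma\xrightarrow{(d)}N$. Outside this region no affine normalization of $\Delta_{i,j}$ converges to $N$.

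\item The critical region: $\sigma\to\varsigma\in(0,\infty)$ and $\mu-\lfloor\mu\rfloor\to\vartheta$. Then
\[
\Delta_{i,j}-\lfloor\mu\rfloor\xrightarrow{(d)}1+\lceil\vartheta+\varsigma N\rceil .
\]

\item The two-point region: $\sigma\to0$ and $\mu\to\infty$. Let $m$ be an integer nearest to $\mu$. Then $\Delta_{i,j}\in\{m+1,m+2\}$ with probability tending to $1$, and
\[
\PP\{\Delta_{i,j}=m+1\}=\Phi\big((m-\mu)/\sigma\big)+o(1).
\]

\item The bounded region: a fixed $m\ge0$ is an integer nearest to $\mu$, $\lambda/K-m\log k\to x\in[-\infty,\infty]$, and $p_i\to q$. Again $\Delta_{i,j}\in\{m+1,m+2\}$ with probability tending to $1$, and
\[
\PP\{\Delta_{i,j}=m+1\}\to\PP\{BE+G_1+\dots+G_m>x\}.
\]
Here $B\sim\Be(q)$, $E\sim\Exp(1)$ and the standard Gumbel variables $G_1,\dots,G_m$ are independent.
\end{itemize}
\end{theorem}

\subsubsection*{Profile and width}

\begin{theorem}\label{the4}
For both profiles, all $k\ge1$ and all $n\ge3$,
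\begin{equation}\label{prof}
\EE\Big(\max_m\big|P_n(m)-\EE(P_n(m))\big|\Big)\le\frac{C\log\log n}{(1+\sigma)\sqrt{\log n}}.
\end{equation}
If $n\to\infty$ and $k\log^3(k+1)=o(\log n)$, then $\max_m|\sigma P_n(m)-\varphi((m-\mu)/\sigma)|\to0$ in $L^1$. In particular, the width divided by
\[
n\sqrt{\frac{(k+1)H_k^3}{2\pi H_k^{(2)}\log n}}
\]
then tends to $1$ in $L^1$.
\end{theorem}

\section{Proofs of the results}

\subsection{Reduction to a Markov chain}
Let $(X_n)$ be the Markov chain on $\mathbb Z$ that moves from $s$ to $s+1$ with probability $(k-r)/K$ and otherwise stays at $s$. Here and below $r\in\{0,\dots,k-1\}$ is the residue of the current state modulo $k$. Let $L$ be the number of interior nodes other than $0$ on the path from $i$ to $j$ in $\RR$, increased by one if $\tau=i\ge1$.

\begin{lemma}\label{lem1}
Given $\RR$, the distance $\Delta_{i,j}$ is distributed as $1+\lfloor X_L/k\rfloor$, where $X_0=k-1$ if $\tau=i$ and $X_0=k$ otherwise. Moreover, $\PP\{\tau=i\}=p_i$ and $\PP\{\tau=l\}\le p_l^2$ for $1\le l<i$. Given $\tau$,
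\begin{equation}\label{Llaw}
L\stackrel{(d)}{=}\mathbf 1_{\{\tau\ge1\}}+\sum_{i<l<j}\Be(p_l)+\sum_{\tau<l<i}\Be\Big(\frac{2p_l}{1+p_l}\Big),
\end{equation}
with independent summands.
\end{lemma}

\begin{proof}
Let $u$ be node $i$, or $0_1$ if $i=0$. Define the \emph{state} of a $k$-clique $F$ as $s=\sum_{x\in F}\dist(u,x)$. The summands differ by at most one. So $k-r$ of them equal $\lfloor s/k\rfloor$, and the other $r$ are larger by one.

Apply one uniform random permutation to all colours, which changes no distance. The edges at $0$ now share one uniform letter, and the other letters are uniform and independent of each other and of the permutation. Follow the path from $i$ to $j$ in $\RR$, and consider the cliques of its edges.

Suppose that we enter an interior node $l$ by an edge whose clique $F$ has state $s$. If $l=0$, the next edge has the same clique. Otherwise $Q_l=F\cup\{x\}$, and $F$ meets every path from $u$ to $x$. Therefore
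\begin{equation}\label{step}
\dist(u,x)=1+\lfloor s/k\rfloor .
\end{equation}
By induction, the distances from $u$ to the elements of $Q_l$, indexed by colour, depend only on the colour of $u$ and on the letters read so far. The next letter deletes a uniform element of $Q_l$, independently of these. The state increases by one if this element is one of the $k-r$ nearest to $u$, and is unchanged otherwise. This is one step of the chain.

It remains to look at the two ends of the path. If $i=0$, the first clique is the root-clique, of state $k-1$. If $\tau<i$, it is $Q_i\setminus\{i\}$, of state $k$. If $\tau=i\ge1$, it is $Q_i$ without a uniform element, and its state is distributed as after one step from $k-1$. The last clique is $Q_j\setminus\{j\}$, and \eqref{step} applies with $x=j$. This proves the first assertion.

Now reveal the ancestral lines of $j$ and $i$ by scanning the labels $l=j-1,j-2,\dots,1$. A line that started above $l$ is waiting for a slot which, given what has been revealed, is uniform among the $S_l$ slots owned by $0,\dots,l$. It therefore visits $l$ with probability $p_l$, and the two lines behave independently until they meet. For $l<i$, given that they do not both visit $l$, one of them does with probability $2p_l(1-p_l)/(1-p_l^2)=2p_l/(1+p_l)$. The remaining assertions follow.
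\end{proof}

\subsection{Exact distribution}
We need the following lemma for two different choices of the parameters. A matrix is \emph{totally nonnegative} if all its minors are nonnegative. The theorem of Aissen, Schoenberg and Whitney \cite{ASW} states that a nonzero polynomial $\sum_m\pi_mv^m$ with nonnegative coefficients has only real zeros if and only if the Toeplitz matrix $(\pi_{m'-m})_{m,m'}$ is totally nonnegative.

\begin{lemma}\label{lem2}
Let $d\ge1$ and $a_0\le\dots\le a_{d-1}<b$, and extend $(a_s)$ to $s\in\mathbb Z$ with period $d$. On finitely supported sequences, with unit vectors $e_s$, define
\[
Ze_s=a_se_s+(b-a_s)e_{s+1},\qquad\text{and put}\qquad \Pi(z)=\prod_{s=0}^{d-1}\frac{z-a_s}{b-a_s}.
\]
Let $f$ be a real polynomial, let $u\ge0$, and write $f(Z)e_u=\sum_s\phi_se_s$.
\begin{itemize}
\item[(a)] If $u=d-1$, then for $m\ge0$
\[
\sum_{s\ge md}\phi_s=(b-a_{d-1})\,[z^{-1}]\,\frac{f(z)\Pi(z)^{1-m}}{(z-a_{d-1})(z-b)}.
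\]
\item[(b)] Suppose that $f$ has a positive leading coefficient and only real zeros, that all zeros are $\le a_u$, and that all but at most one, counted with multiplicity, are $\le a_0$. Then $(\phi_{s-md})_{m,s\in\mathbb Z}$ is totally nonnegative, and $\sum_s\phi_sv^{\lfloor s/d\rfloor}$ has only real zeros.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $N_s(z)=\prod_{s'=d-1}^{s-1}(z-a_{s'})/(b-a_{s'})$ for $s\ge d-1$. Then $e_s=N_s(Z)e_{d-1}$, so $f=\sum_s\phi_sN_s$. Since $N_s(b)=1$, for $m\ge1$ the tail sum is the value at $b$ of the polynomial part of $f/N_{md}$. This value equals $[z^{-1}]f/((z-b)N_{md})$, and $N_{md}=\Pi^{m-1}\cdot(z-a_{d-1})/(b-a_{d-1})$. For $m=0$ both sides equal $f(b)$.

(b) The matrix in question has rows $f(Z)e_{u+md}$. For constant $f$ it is clearly totally nonnegative. Otherwise let $\rho$ be the largest zero of $f$. The vectors $(Z-\rho)e_{u+md}$ are rows of a nonnegative bidiagonal matrix, so they form a totally nonnegative matrix. Each remaining linear factor of $f$ multiplies it on the right by a nonnegative bidiagonal matrix. By the Cauchy--Binet formula this preserves total nonnegativity.

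Finally, multiply on the right by the totally nonnegative matrix $(\mathbf 1\{\lfloor s/d\rfloor=m'\})_{s,m'}$. The product is the Toeplitz matrix of $\sum_s\phi_sv^{\lfloor s/d\rfloor}$. This polynomial is nonzero, since its value at $1$ is $f(b)>0$, and \cite{ASW} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the1}]
Take $d=k$, $a_r=r+1$ and $b=K$ in Lemma~\ref{lem2}. Then $\Pi(z)=\binom{z-1}k$, the operator $Z/K$ advances the law of the chain by one step, and $e_k=(Z-k)e_{k-1}$.

If $L$ is a Bernoulli sum, all zeros of $\EE((z/K)^L)$ are real and nonpositive. So Lemmas~\ref{lem1} and~\ref{lem2}(b) show that $\Delta_{i,j}$ is a Bernoulli sum given $\tau$.

Without conditioning, $X_L$ has the law $f(Z)e_{k-1}$, where
\[
f(z)=\EE\big((z/K)^L(z-k)^{\mathbf 1\{\tau<i\}}\big).
\]
We check that $f=f_{i,j}$. Each label $l$ with $i<l<j$ contributes the factor $1-p_l+p_lz/K=(S_{l-1}+z)/S_l$, which settles the case $i=0$.

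For $i\ge1$, consider two distinct lines waiting for slots owned by $0,\dots,n$. Let $W_n(z)/S_n^2$ be the generating function, in the variable $z/K$, of the number of nonzero labels that they visit up to and including their meeting point. Distinguishing whether two, one or none of them visit $n$ gives
\[
W_0=1,\qquad W_n=Kz+\Big(1+\frac{2z}{S_{n-1}}\Big)W_{n-1}.
\]
Hence the labels $l\le i$ contribute
\[
p_i\frac zK+(1-p_i)(z-k)\frac{W_{i-1}}{S_{i-1}^2}=\frac{S_{i-1}z+(z-k)W_{i-1}}{S_{i-1}S_i}.
\]
The polynomials $S_nz+(z-k)W_n$ satisfy \eqref{hrec}, so they equal $h_n$. Thus $f=f_{i,j}$, and \eqref{exact} follows from Lemma~\ref{lem2}(a). As $W_n$ has nonnegative coefficients, we also see that $h_n(z)>0$ for $z\ge k$.

For $i\le1$, Lemma~\ref{lem2}(b) applies directly to $f_{i,j}$. For the other cases we solve \eqref{hrec}. Induction on $n$ gives $(2z-K)h_n=U-V$, where
\[
U(z)=\big((k+3)z-K\big)(z-k)\prod_{l=0}^{n-1}\Big(1+\frac{2z}{S_l}\Big),\qquad V(z)=(k-1)S_n\,z(z-K).
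\]
For $k=1$ this reads $h_n=(2z-1)\prod_{l<n}(1+2z/S_l)$, and Lemma~\ref{lem2}(b) applies again. Now let $k\ge2$ be even.

\smallskip\noindent\emph{Step 1: the zeros of $h_n$.}
On the line $\operatorname{Re}z=K/2$ we have
\[
\prod_{l=0}^{n-1}\Big|1+\frac{2z}{S_l}\Big|\ge\prod_{l=0}^{n-1}\frac{S_{l+1}}{S_l}=S_n,\qquad
|(k+3)z-K|\ge K|z|,\qquad K|z-k|\ge(k-1)|z-K|.
\]
In the last two inequalities the real parts agree in absolute value, and the imaginary part on the left is the larger one. So $|U|\ge|V|>0$ on this line, and $|U|>|V|$ except at $z=K/2$.

For $0\le\theta<1$ the polynomial $U-\theta V$ therefore has no zero on the line. Its degree is $n+2$ for all $\theta\in[0,1]$. Hence for $\theta<1$ it has exactly one zero to the right of the line, as $U$ does. Letting $\theta\to1$, we find that $h_n$ has at most one zero, counted with multiplicity, to the right of the line. Such a zero is real and lies in $(K/2,k)$. On the line, $h_n$ can vanish only at $K/2$.

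\smallskip\noindent\emph{Step 2: reflection.}
Put $w=z-K/2$, $\alpha=(k-1)/2$ and $\beta=K/2$. Then
\[
z(z-1)(z-k)(z-K)=(w^2-\alpha^2)(w^2-\beta^2),\qquad \binom{z-1}k=\tilde\Pi(w^2),
\]
where $\tilde\Pi$ is the polynomial of Lemma~\ref{lem2} for the parameters
\begin{equation}\label{second}
d=k/2,\qquad a_s=(s+\tfrac12)^2\quad(0\le s<d),\qquad b=\beta^2.
\end{equation}
Note that $a_{d-1}=\alpha^2$. Write $z(z-1)f_{i,j}(z)=g(w)=g_0(w^2)+wg_1(w^2)$. The functional $[z^{-1}]$ is a sum of residues and so is invariant under translation. Only the odd part of $g$ contributes to it, and \eqref{exact} becomes
\[
\PP\{\Delta_{i,j}>m\}=[y^{-1}]\,\frac{g_1(y)\tilde\Pi(y)^{1-m}}{(y-\alpha^2)(y-\beta^2)}.
\]
By Lemma~\ref{lem2}(a), it now suffices to show that $g_1$ satisfies the hypothesis of Lemma~\ref{lem2}(b) for the parameters \eqref{second} and $u=d-1$.

\smallskip\noindent\emph{Step 3: the zeros of $g_1$.}
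If $g$ has zeros at $w=0$, we move them slightly to the left. This is harmless, because a nonzero limit of polynomials of bounded degree with only real zeros has only real zeros. By Step~1, all zeros of $g$ then lie in the open left half-plane, except possibly for one in $(0,\alpha)$. Among them are $-\alpha$ and $-\beta$, so their sum is negative. Let $M=\deg g$. The coefficients of $w^M$ and $w^{M-1}$ in $g$ are thus both positive. Hence $g_1$ has degree $M'=\lfloor(M-1)/2\rfloor$ and a positive leading coefficient.

As $\omega$ runs from $0$ to $\infty$, the argument of $g(\mathrm i\omega)$ starts at a multiple of $\pi$ and has a net increase of at least $(M-2)\pi/2$. It therefore passes through at least $\lceil M/2\rceil-2=M'-1$ further multiples of $\pi$. Since $\operatorname{Im}g(\mathrm i\omega)=\omega g_1(-\omega^2)$, the polynomial $g_1$ has at least $M'-1$ negative zeros. Its remaining zero must be real. It is smaller than $\alpha^2$, because
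\[
g_1(\alpha^2)=\frac{g(\alpha)-g(-\alpha)}{2\alpha}=\frac{g(\alpha)}{2\alpha}>0.
\]
This is the required hypothesis.
\end{proof}

\subsection{Gaussian approximation}
A Bernoulli sum $Y$ with variance $\varsigma^2>0$ satisfies the Berry--Esseen bound and the local limit theorem
\begin{equation}\label{known}
\sup_x\Big|\PP\{Y\le x\}-\Phi\Big(\frac{x-\EE Y}\varsigma\Big)\Big|\le\frac C\varsigma,\qquad
\sup_m\Big|\PP\{Y=m\}-\frac1\varsigma\varphi\Big(\frac{m-\EE Y}\varsigma\Big)\Big|\le\frac C{\varsigma^2};
\end{equation}
see \cite{Pit}. In particular, $\max_m\PP\{Y=m\}\le C/(1+\varsigma)$. It remains to estimate the mean and variance uniformly in $k$.

\begin{lemma}\label{lem3}
Let $\lambda>0$ and $\eta\ge1$, and define $\mu,\sigma$ from $\lambda$ as in \eqref{par}. Let $L$ be a Bernoulli sum, independent of the chain, whose mean and variance are both $\lambda+\OO(\eta)$. For any starting state $u\ge0$, the variable $Y=\lfloor X_L/k\rfloor-\lfloor u/k\rfloor$ is a Bernoulli sum with
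\[
\EE(Y)=\mu+\OO(\eta),\qquad\VV(Y)=\sigma^2+\OO(\eta).
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem2}(b). For $a=1,2$ put
\[
\psi_a(s)=\sum_{0\le s'<s}\big(k-(s'\bmod k)\big)^{-a}.
\]
Then $\psi_a(s)/H_k^{(a)}-\lfloor s/k\rfloor$ lies in $[0,1)$ and depends only on $s\bmod k$.

In one step of the chain, the increment of $\psi_1$ has mean $1/K$. Its second moment is $1/(K(k-r))$, which is also the mean increment of $\psi_2$. Thus $\psi_1(X_n)-n/K$ is a martingale. This gives $\EE(\psi_1(X_L))-\psi_1(u)=\EE(L)/K$, and so the formula for $\EE(Y)$. It also gives
\[
\VV(\psi_1(X_L))=\EE\big(\psi_2(X_L)-\psi_2(u)\big)+\frac{\VV(L)-\EE(L)}{K^2}=H_k^{(2)}\mu+\OO(\eta).
\]
Write $\psi_1(X_L)/H_k=\lfloor X_L/k\rfloor+\Theta$. We have shown that $\VV(Y+\Theta)=\sigma^2+\OO(\eta)$, and it suffices to prove $|\Cov(Y,\Theta)|\le1$.

Let $\phi_s=\PP\{X_L=s\}$. By Lemma~\ref{lem2}(b), for $s<s'$ and $m>m'$,
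\[
\phi_{s+mk}\,\phi_{s'+m'k}\ge\phi_{s'+mk}\,\phi_{s+m'k}.
\]
Multiply by $m-m'$ and sum over $m>m'$. It follows that $\bar m(s)=\sum_mm\phi_{s+mk}\big/\sum_m\phi_{s+mk}$ is nonincreasing in $s$ wherever it is defined. Also $\bar m(s+k)=\bar m(s)-1$. Hence the conditional means $\EE(Y\mid X_L\bmod k)$ all lie in an interval of length $1$. Since $\Theta\in[0,1)$ is a function of $X_L\bmod k$, the bound on the covariance follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the2} and Corollary~\ref{cor1}]
Put $\eta=1+\log(1+\tau)$. Lemma~\ref{lem1} and $p_l\le1/l$ give $\EE(\eta^2)=\OO(1)$. The squares of the Bernoulli parameters in \eqref{Llaw} have a bounded sum, and
\begin{equation}\label{Lmom}
\EE(L\mid\tau)=\lambda+\OO(\eta),\qquad\VV(L\mid\tau)=\lambda+\OO(\eta).
\end{equation}
By Lemma~\ref{lem3}, given $\tau$ the distance is a Bernoulli sum with mean $\mu+\OO(\eta)$ and variance $\sigma^2+\OO(\eta)$. Averaging over $\tau$ gives the stated mean and variance.

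Suppose that $\eta\le c\sigma$ with $c$ small. Then the conditional standard deviation is $\sigma+\OO(1)$ and at least $\sigma/2$. Apply \eqref{known} conditionally, and replace the conditional mean and standard deviation by $\mu$ and $\sigma$. The total errors are $\OO(\eta/\sigma)$ for the distribution function and $\OO(\eta^2/\sigma^2)$ for the point probabilities. For $\eta>c\sigma$ these two bounds are trivial. Taking expectations proves \eqref{LLT} and the upper bound in \eqref{BE}. For large $\sigma$, passing to the exact normalization costs a further $\OO(1/\sigma)$; for bounded $\sigma$ there is nothing to prove.

By Chebyshev's inequality, some value of $\Delta_{i,j}$ has probability at least $c/(1+\sigma)$. Every continuous distribution function differs somewhere from that of $\Delta_{i,j}$ by at least half of this amount. This proves the lower bound for any affine normalization.

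For the corollary, condition also on the random labels $I<J$, where $I=0$ in the first case. Add $\log(n/J)$ to $\eta$, and in the second case also $\log(n/I)$. Then \eqref{Lmom} holds with the new value of $\lambda$, and still $\EE(\eta^2)=\OO(1)$. The rest of the proof is unchanged.
\end{proof}

\subsection{Limit laws for growing $k$}

\begin{proof}[Proof of Theorem~\ref{the3}]
A Bernoulli sum with parameters $q_l$ is within total variation distance $\sum q_l^2/\sum q_l$ of the Poisson law with the same mean \cite{BH}. Moreover, computing the Hellinger distance shows that $\dtv(\Po(a),\Po(\lambda))\le|\sqrt a-\sqrt\lambda|\le|a-\lambda|/\sqrt\lambda$. By \eqref{Lmom}, the conditional law of $L$ given $\tau$ is therefore within $C\eta/\sqrt\lambda$ of $\Po(\lambda)$. (If $\EE(L\mid\tau)<\lambda/2$, then $\eta\ge c\lambda$ and this is trivial.) Since $X_0$ is a function of $\tau$, we may replace $L$ by an independent $\Po(\lambda)$ variable at a cost of $\OO(1/\sqrt\lambda)$.

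The chain after $\Po(\lambda)$ steps is distributed as the continuous-time chain with jump rates $k-r$ at time $t=\lambda/K$. Its time to reach $k$ is distributed as $\xi_0$. The passage from one multiple of $k$ to the next takes a sum of independent exponential times with rates $k,k-1,\dots,1$, which is distributed as $\xi_1$. This proves the first bound in \eqref{ren}.

Put $T_m=\xi_0+\dots+\xi_m$, so that $\PP\{\Delta^*\le m+1\}=\PP\{T_m>t\}$ for $m\ge0$. For the second bound we may assume $\mu\ge8$. The variable $\xi_1$ has mean $H_k$, variance $H_k^{(2)}\in[1,2]$ and fourth cumulant $6H_k^{(4)}$. Its third absolute central moment is thus bounded uniformly in $k$. Also $\EE(\xi_0)\le1$. For $\mu/2\le m\le2\mu$ and $x=(m-\mu)/\sigma$, the Berry--Esseen theorem gives
\[
\PP\{T_m>t\}=\Phi\big(x\sqrt{\mu/m}\big)+\OO(\mu^{-1/2}).
\]
Furthermore,
\[
\big|\Phi\big(x\sqrt{\mu/m}\big)-\Phi(x)\big|\le Cx^2e^{-x^2/4}\,\sigma/\mu=\OO(\mu^{-1/2}).
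\]
At the smallest and largest integers in this range we have $|x|\ge\sqrt\mu/4$. There $\Phi(x)$ is within $\OO(\mu^{-1/2})$ of $0$ and $1$, respectively. Monotonicity extends the estimate to all $m$. As $\mu\le2\log j$, the second bound in \eqref{ren} follows.

The Gaussian region is covered by \eqref{BE} and its proof. In the other regions $\sigma$ is bounded, which forces $k\to\infty$. In the critical and two-point regions $\mu=\sigma^2H_k^2/H_k^{(2)}\to\infty$, and the assertions follow from the second bound in \eqref{ren}.

In the bounded region, $\xi_1-\log k$ converges in law to a standard Gumbel variable, and $|t-mH_k|\le H_k/2$. Hence $\PP\{T_{m+1}>t\}\to1$, and $\PP\{T_{m-1}>t\}\to0$ if $m\ge1$. For $m\ge1$ the variable $T_m-m\log k$ converges in law to $BE+G_1+\dots+G_m$, whose distribution is continuous. For $m=0$ we have $\PP\{T_0>t\}=p_ie^{-t}\to qe^{-x}$. The first bound in \eqref{ren} completes the proof.
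\end{proof}

\subsection{Profile and width}

\begin{proof}[Proof of Theorem~\ref{the4}]
We may assume that $n$ is large. Put
\[
n_0=\lceil\log^2n\rceil,\qquad\delta=\frac1{(1+\sigma)\sqrt{\log n}}\ge\frac c{\log n}.
\]
Let $\mathcal F$ be generated by the choices of the nodes $1,\dots,n_0$, and let $\bar P=\EE(P_n\mid\mathcal F)$.

\smallskip\noindent\emph{Step 1: the late choices.}
Let $N_l$ be the number of labels $\le n$ in the subtree of $l$. When node $m+1>l$ is inserted, a subtree of current size $N$ grows with probability $KN/S_m\le N/m$. So $\EE(N(N+1))$ is multiplied by at most $1+2/m$, and $\EE(N_l^2)\le2n^2/l^2$.

By the proof of Lemma~\ref{lem1}, resampling the choice of node $l$ affects only distances with an endpoint in its subtree. It thus changes $P_n$ by at most $4N_l/n$ in the $\ell^1$-norm, and hence in the $\ell^2$-norm. The Efron--Stein inequality bounds the variance of a function of independent variables by half the sum of the expected squared changes under resampling. Applying it to each $P_n(m)$, conditionally on $\mathcal F$, we get
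\[
\EE\|P_n-\bar P\|_2^2\le C\sum_{l>n_0}l^{-2}\le C/n_0.
\]
Therefore $\EE\|P_n-\bar P\|_\infty\le C\delta$.

\smallskip\noindent\emph{Step 2: the early choices.}
The vector $\bar P$ is the average, over the pairs $(i,j)$ in question, of the conditional law of $\Delta_{i,j}$ given $\mathcal F$. The pairs with a positive label $\le\sqrt n$ form a proportion $\OO(n^{-1/2})$ and can be ignored. For each remaining pair we show that this conditional law is at expected $\ell^\infty$-distance $\OO(\delta\log n_0)$ from a deterministic vector. By the triangle inequality this gives $\EE\|\bar P-\EE(\bar P)\|_\infty=\OO(\delta\log n_0)$, and with Step~1 it proves \eqref{prof}.

Run the ancestral lines of $i$ and $j$ independently of each other, each with its own letters, until each chooses a slot owned by one of $0,\dots,n_0$. Attach them as disjoint branches at these two \emph{landing slots}. If $i=0$, there is only one line, and the landing slot of $i$ is taken to be $(0,0)$. For $i>0$ the resulting distance can be coupled to agree with $\Delta_{i,j}$ unless the lines share a label above $n_0$. This event is independent of $\mathcal F$ and has probability at most $p_i+\sum_{l>n_0}p_l^2=\OO(1/n_0)$. So we may work with the modified distance.

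Let $s$ and $s'$ be the states, seen from $i$, of the cliques at the landing slots of $i$ and $j$. Let $L''=\sum_{n_0<l<j}\Be(p_l)$, with independent summands, and let $\nu_u$ be the law of $1+\lfloor X_{L''}/k\rfloor$ when $X_0=u$. The proof of Lemma~\ref{lem1} shows three things.
\begin{itemize}
\item The state $s$ depends only on the letters of the line of $i$, so it is independent of $\mathcal F$.
\item Given the underlying tree, $s'$ arises from $s$ by $L'$ steps of the chain. Here $L'$ counts the nonzero labels on the path between the owners of the landing slots, including its ends. Thus $\EE(L')\le2\sum_{l=1}^{n_0}p_l=\OO(\log n_0)$.
\item Given $\mathcal F$, the line of $i$ and the landing slot of $j$, the distance has law $\nu_{s'}$. Indeed, the number of nodes on the line of $j$ and the letters between them are independent of its landing slot.
\end{itemize}
Consequently, telescoping over the $L'$ steps,
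\begin{equation}\label{tele}
\EE\big\|\EE(\nu_{s'}\mid\mathcal F)-\EE(\nu_s)\big\|_\infty\le\EE\|\nu_{s'}-\nu_s\|_\infty
\le\EE(L')\,\sup_u\Big\|\frac{k-(u\bmod k)}K(\nu_{u+1}-\nu_u)\Big\|_\infty .
\end{equation}
The vector inside the last norm is the change in $\nu_u$ when $L''$ is replaced by $L''+1$. Split $L''=L_1+L_2$ according to whether $l\le n^{1/4}$ or $l>n^{1/4}$. Both parts have mean and variance at least $c\log n$. The supremum in \eqref{tele} is at most
\[
2\,\dtv(L_1,L_1+1)\cdot\sup_{u,m}\PP\{\lfloor X_{L_2}/k\rfloor=m\mid X_0=u\}.
\]
A Bernoulli sum is unimodal, so $\dtv(L_1,L_1+1)=\max_m\PP\{L_1=m\}\le C/\sqrt{\log n}$. By Lemma~\ref{lem3}, $\lfloor X_{L_2}/k\rfloor$ is a Bernoulli sum with variance at least $c\sigma^2-C$, whatever the starting state. So the second factor is at most $C/(1+\sigma)$ by \eqref{known}. Thus \eqref{tele} is $\OO(\delta\log n_0)$, as required.

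Finally, $\EE(P_n)$ is the law considered in Corollary~\ref{cor1}. Combining \eqref{LLT} and \eqref{prof} gives
\[
\EE\Big(\max_m\Big|\sigma P_n(m)-\varphi\Big(\frac{m-\mu}\sigma\Big)\Big|\Big)\le\frac C\sigma+\frac{C\log\log n}{\sqrt{\log n}},
\]
from which the remaining assertions follow.
\end{proof}

\section{Conclusion}
We have determined the law of the distance between any two nodes of an ordered increasing $k$-tree, the exact range and rate of its normal approximation, and its limit laws outside that range.

The Bernoulli decomposition of the root-to-node distance extends to other evolution rules. Let a clique have weight $1+\kappa d^+(F)$, where $\kappa\ge0$ or $-1/\kappa$ is a positive integer. This includes uniform attachment ($\kappa=0$) and Apollonian networks grown inside one clique ($\kappa=-1$). Consider the vector that records the total weight of the cliques in each state. Attaching a node to a clique of state $s$ adds $(r+\kappa)e_s+(k-r)e_{s+1}$ to it. After $n-1$ insertions its expectation is therefore proportional to $f(Z)e_{k-1}$, where
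\[
a_r=r+\kappa,\qquad b=k+\kappa,\qquad f(z)=\prod_{l=0}^{n-2}\big(1+(k+\kappa)l+z\big).
\]
All zeros of $f$ are at most $-1\le a_0$. By Lemma~\ref{lem2}(b), $D_n$ is a Bernoulli sum in each of these models.

Two questions remain open. We expect that $\Delta_{i,j}$ is a Bernoulli sum without conditioning also for odd $k\ge3$ and $i\ge2$. Our reflection argument does not prove this, since $\binom{z-1}{k}$ is then an odd function of $z-K/2$. We also do not know whether the factor $\log\log n$ in \eqref{prof} can be removed uniformly in $k$.

\end{document}
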